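\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{Gaussian and Stable Limit Laws for the Size of Graph Tries\\ built from Grid Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph tries, introduced by Jacquet, store edge labelings of a rooted graph. Fuchs and Yu proved that their size is asymptotically normal when the graph is an $M$-ary tree, and asked what happens for other acyclic graphs. We find the limit law on the $M$-dimensional grid, for every $M\geq 2$ and every memoryless source with finite mean size. There is a phase transition in every dimension. The central limit theorem continues to hold after the variance has become infinite, and then gives way to a stable law. We also prove a converse of the theorem of Fuchs and Yu: among homogeneous graphs, only trees give a normal limit for all sources.
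\end{abstract}

\section{Introduction}

A {\it trie} stores a set of strings by keeping an internal node for each prefix that at least two of them share. For independent memoryless strings, the number of these nodes is asymptotically normal; see Jacquet and R\'egnier \cite{JaRe} and the book \cite{JaSz}.

In the {\it graph tries} (G-tries) of Jacquet \cite{Ja}, a key is a labeling of the edges of a rooted acyclic graph $G$ by letters from $\{1,\ldots,A\}$. A {\it node} is a pair $u=(\pi,w)$, where $\pi$ is a directed path from the root and $w$ is a word of the same length. A key {\it contains} $u$ if it spells $w$ along $\pi$. The G-trie of the keys $X_1,\ldots,X_n$ consists of the nodes contained in at least two keys, and its {\it size} $S_n$ is the number of these nodes.

We use the standard random model: all labels are independent, and the letter $j$ has probability $p_j\in(0,1)$. The source is {\it uniform} if all $p_j$ are equal. Put
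\[
m(s):=\sum_{j=1}^Ap_j^s,\qquad q:=m(2).
\]
If all outdegrees equal $M\geq2$, then $\E S_n$ is finite exactly in the {\it non-explosive case} $Mq<1$, which we assume throughout. The mean is then of order $n^\rho$, where $\rho\in(1,2)$ solves $Mm(\rho)=1$; see \cite{Ja}.

For the $M$-ary tree, Jacquet found that the variance has order $n^{\rho}$ for uniform sources and $n^{2\rho-1}$ otherwise, and he conjectured a central limit theorem. Fuchs and Yu \cite{FuYu} proved it by the method of moments. They closed their paper by asking about other acyclic graphs, remarking that even the variance appears difficult there. The closest result in this direction is that of Jacquet and Magner \cite{JaMa}, who found the order of the variance for uniform sources on a class of regular graphs which includes the grids.

Our main subject is the $M$-dimensional {\it grid}, with vertex set $\{0,1,2,\ldots\}^M$, root $0$, and edges $v\to v+e_i$ for $1\leq i\leq M$. Its paths can separate and meet again. Thus the subtrees of the G-trie are dependent, and the recurrence used in \cite{FuYu} is not available. We will see that the answer changes too. It is governed by two exponents.

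To define them, take two independent uniformly random paths from the root. Let $f_k$ be the probability that their first edges differ and that they first meet again at time $k$, and set $B(z):=\sum_kf_kz^k$. For $M=2$ we have $B(z)=1-\sqrt{1-z}-z/2$. The first exponent is
\[
\kappa:=\sup\{\theta:\ \E S_2^\theta<\infty\},
\]
which depends only on $M$ and $q$.

\begin{pro}\label{pro-tail}
On the grid, $1<\kappa<\infty$ and $\Pb(S_2>x)\sim c_0x^{-\kappa}$ as $x\to\infty$, for some $c_0>0$. Moreover, $\kappa>2$ if and only if $Mq+B(M^2q^2)<1$, and $\kappa\to1$ as $q\uparrow1/M$.
\end{pro}

For the second exponent, consider the continuous and strictly decreasing function
\[
\Phi(s):=Mm(1+2s)+B\big(M^2m(1+s)^2\big),\qquad \rho-1\leq s\leq1.
\]
Let $s_*$ be the smallest $s$ with $\Phi(s)\leq1$, or $s_*=1$ if there is none, and put
\[
\gamma:=s_*+\tfrac12,\qquad \sigma_n^2:=n\Var\big(\E(S_n\mid X_1)\big).
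\]
Finally, for $\kappa<2$, let $\cZ$ have the centered, totally skewed $\kappa$-stable law
\[
\E e^{\ii t\cZ}=\exp\int_0^\infty(e^{\ii tx}-1-\ii tx)\,\nu({\rm d}x),\qquad \nu((x,\infty))=\frac{c_0}{2}x^{-\kappa}.
\]

\begin{thm}\label{main}
Let $G$ be the $M$-dimensional grid, $M\geq2$, and let the source be non-explosive.
\begin{itemize}
\item[(i)] If the source is uniform, then $\kappa>2$ and $(S_n-\E S_n)/\sqrt{\Var(S_n)}\dto N(0,1)$.
\end{itemize}
For a non-uniform source, exactly one of the following three cases applies.
\begin{itemize}
\item[(ii)] If $\kappa\geq2$ or $\gamma\kappa>2$, then $\sigma_n=n^{\gamma+o(1)}$ and
\[
\frac{S_n-\E S_n}{\sigma_n}\dto N(0,1).
\]
Here $\Var(S_n)\sim\sigma_n^2$ if $\kappa>2$, whereas $\Var(S_n)=\infty$ for all $n\geq2$ if $\kappa\leq2$.
\item[(iii)] If $\kappa<2$ and $\gamma\kappa<2$, then
\[
\frac{S_n-\E S_n}{n^{2/\kappa}}\dto\cZ.
\]
\item[(iv)] If $\kappa<2$ and $\gamma\kappa=2$, then $S_n-\E S_n=\sigma_n{\mathcal N}_n+n^{2/\kappa}\cZ_n$, where $({\mathcal N}_n,\cZ_n)$ converges in distribution to a pair of independent variables with the laws of $N(0,1)$ and $\cZ$.
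\end{itemize}
\end{thm}

Since $\gamma\leq3/2$, Proposition~\ref{pro-tail} shows that the stable case occurs for every $M$. On the planar grid, the variance is finite if and only if $4q^2(1+(1-q)^2)<1$, that is, for $q$ below about $0.4354$. Three letters already produce three different behaviors (see Remark~\ref{rem-ex}).
\begin{center}
\begin{tabular}{lll}
source & variance & limit law\\ \hline
$(0.5,0.25,0.25)$ & finite & normal\\
$(0.6,0.2,0.2)$ & infinite & normal\\
$(0.66,0.17,0.17)$ & infinite & stable, with $\kappa<1.17$
\end{tabular}
\end{center}

The failure of normality is not special to grids. Call $G$ {\it homogeneous} if all paths from the root to a given vertex have the same length and the descendants of each vertex form a copy of $G$.

\begin{thm}\label{converse}
Let $G$ be homogeneous with outdegree $M\geq2$. Then $S_n$ is asymptotically normal, under some centering and scaling, for every non-explosive source if and only if $G$ is a tree.
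\end{thm}

The ``if'' part is the theorem of \cite{FuYu}.

We now describe the proof. We regard $S_n$ as a symmetric function of the keys and use its Hoeffding decomposition \cite{Ho}. The first-order part is a sum of independent variables resembling partition functions of a directed polymer. When $\gamma<3/2$, it is Gaussian on the scale $n^{\gamma+o(1)}$. The second-order part is driven by the $\binom n2$ tries formed by pairs of keys, the largest of which has size about $n^{2/\kappa}$. The larger of the two scales determines the limit. A comparison of exponents, carried out in Lemma~\ref{lem-grid}, shows that heavy tails of the first-order part never dominate on the grid.

Several tools are borrowed. Cutting a pair of paths at their meeting points is the usual second moment method for oriented percolation \cite{CoDu}. Regeneration at cut points comes from Ornstein--Zernike theory \cite{CaChCh}, and the power tail then comes from the theorem of Kesten and Goldie \cite{Ke,Go}. Our third moment bound is tensorized as in Bonami's inequality \cite{Bo}. Normal limits for degenerate $U$-statistics go back to Hall \cite{Ha}, and stable limits for $U$-statistics were studied in \cite{HeWo,DaDeMiSh}.

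Section~\ref{pre} collects the estimates and proves Proposition~\ref{pro-tail}. Sections~\ref{unif} and~\ref{non-unif} prove Theorem~\ref{main} for uniform and non-uniform sources. Section~\ref{ext} treats homogeneous graphs, and Section~\ref{con} lists open questions.

\section{Preliminaries}\label{pre}

Until Section~\ref{ext}, $G$ is the grid. For a node $u=(\pi,w)$, let $I_u(X)$ indicate that the key $X$ contains $u$, and let $p_u:=\E I_u(X)$. The {\it level} of a vertex is its distance from the root, and an edge has the level of its head. We write $\|\cdot\|_\theta$ for the $L^\theta$ norm, and $C,c$ for positive constants which do not depend on $n$ or $k$.

\paragraph{Sums over Paths.} For $r\in\{1,2,3\}$ and real $a$, put
\[
W_{r,a}:=\sum_up_u^a\,I_u(X_1)\cdots I_u(X_r)=\sum_\pi\prod_{e\in\pi}\xi_e,
\]
where $\xi_e=p_{X_1(e)}^a\1\{X_1(e)=\cdots=X_r(e)\}$. The $\xi_e$ are i.i.d., and $\E\xi_e^j=m(r+ja)$. Let $W_{r,a}^{(k)}$ be the contribution of the paths of length $k$. We abbreviate
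\[
T:=W_{2,0}=S_2,\qquad Z_k:=W_{2,0}^{(k)}.
\]
Call an edge {\it open} if $X_1$ and $X_2$ agree on it. Edges are open independently with probability $q$, and $Z_k$ counts the open paths of length $k$ from the root.

\begin{lmm}\label{lem-two}
Let $y=Mm(r+2a)$ and $z=M^2m(r+a)^2$. If $x>0$ and $xz<1$, then
\[
\sum_{k\geq0}x^k\,\E\big(W_{r,a}^{(k)}\big)^2<\infty\quad\Longleftrightarrow\quad xy+B(xz)<1.
\]
If $z\leq1$ and $y+B(z)\leq1$, then $\E(W_{r,a}^{(k)})^2\leq k+1$. If both inequalities are strict, then $W_{r,a}\in L^2$.
\end{lmm}

\begin{proof}
Expand the square as a sum over pairs of paths, and cut each pair at its common vertices. This gives a sequence of {\it blocks} followed by a final piece in which the paths do not meet. A block is either a common edge, with total weight $y$, or a {\it bubble} of length $j$, with total weight $f_jz^j$. The final pieces of length $j$ have total weight at most $z^j$, and the empty one has weight $1$. This proves the equivalence.

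If $y+B(z)\leq1$, the block sequences of any given total length have weight at most $1$, which gives the bound $k+1$. Under strict inequalities we may take $x>1$, so that $\|W_{r,a}^{(k)}\|_2$ decays exponentially.
\end{proof}

\paragraph{Hoeffding Decomposition.} For a set $\cU$ of nodes, let $S_n(\cU)$ count those in the G-trie. Let $\E_i$ integrate out $X_i$, and put $\Delta_i={\rm Id}-\E_i$. Then
\[
S_n(\cU)=\sum_{J\subseteq\{1,\ldots,n\}}\ \prod_{i\in J}\Delta_i\prod_{i\notin J}\E_i\ S_n(\cU).
\]
Write $S_n^{[r]}(\cU)$ and $S_n^{[\geq r]}(\cU)$ for the sums over $|J|=r$ and $|J|\geq r$. We omit $\cU$ when it contains all nodes.

The indicator that $u$ is in the G-trie is affine in each $I_u(X_i)$. The coefficient of $I_u(X_1)\cdots I_u(X_r)$ is the $r$-th forward difference of $k\mapsto\1\{k\geq2\}$, evaluated at $N_u':=\sum_{i>r}I_u(X_i)$. For $r=1$ this is $\1\{N'_u=1\}$, and for $r=2$ it is $\1\{N'_u=0\}-\1\{N'_u=1\}$. For $r\leq3$, its absolute value is at most $2\cdot\1\{N_u'\leq1\}$. It follows that
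\begin{align}
L_n:=S_n^{[1]}&=\sum_{i=1}^n\big(Y_n(X_i)-\E Y_n\big),\qquad Y_n(X):=\sum_u\varphi_n(p_u)I_u(X),\label{first}\\
S_n^{[2]}(\cU)&=\sum_{i<j}\sum_{u\in\cU}\psi_n(p_u)\big(I_u(X_i)-p_u\big)\big(I_u(X_j)-p_u\big),\label{second}
\end{align}
where $\varphi_n(x)=(n-1)x(1-x)^{n-2}$ and $\psi_n(x)=(1-x)^{n-2}-(n-2)x(1-x)^{n-3}$. In particular, $\sigma_n^2=\Var(L_n)$. We will use the elementary bounds
\begin{equation}\label{phipsi}
0\leq\varphi_n(x)\leq\min(1,nx),\qquad 1-2nx\leq\psi_n(x)\leq1,\qquad|\psi_n(x)|\leq Ce^{-nx/2}.
\end{equation}
We also need the inequality of von Bahr and Esseen \cite{vBE}: for martingale differences $D_j$ and $1\leq\theta\leq2$,
\begin{equation}\label{vbe}
\E\Big|\sum_jD_j\Big|^\theta\leq2\sum_j\E|D_j|^\theta.
\end{equation}

\begin{lmm}\label{lem-rem}
For $r\in\{2,3\}$ and $1\leq\theta\leq2$,
\begin{equation}\label{rem1}
\big\|S_n^{[\geq r]}(\cU)\big\|_\theta\leq Cn^{r/\theta}\Big\|\sum_{u\in\cU}I_u(X_1)\cdots I_u(X_r)\Big\|_\theta.
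\end{equation}
Moreover, if $a<0$ and $W_{r,a}\in L^2$, then
\begin{equation}\label{rem2}
\big\|S_n^{[\geq r]}\big\|_2\leq Cn^{r/2+a}(\log n)^{2|a|}.
\end{equation}
\end{lmm}

\begin{proof}
Grouping the sets $J$ by their $r$ smallest elements gives
\[
S_n^{[\geq r]}(\cU)=\sum_{i_1<\cdots<i_r}\Delta_{i_1}\cdots\Delta_{i_r}\prod_{j<i_r,\ j\notin\{i_1,\ldots,i_r\}}\E_j\ S_n(\cU).
\]
The sum over $i_1$ is a sum of martingale differences when the keys are revealed in decreasing order. For fixed $i_1$, the same holds for the sum over $i_2$, given $X_{i_1}$, and so on. Apply (\ref{vbe}) $r$ times. Since $\E_j$ and $\Delta_j$ have norms at most $1$ and $2$, we obtain
\[
\big\|S_n^{[\geq r]}(\cU)\big\|_\theta\leq Cn^{r/\theta}\big\|\Delta_1\cdots\Delta_rS_n(\cU)\big\|_\theta\leq Cn^{r/\theta}\Big\|\sum_{u\in\cU}\1\{N_u'\leq1\}\prod_{i\leq r}I_u(X_i)\Big\|_\theta.
\]
This implies (\ref{rem1}).

There are only polynomially many nodes with $np_u>\log^2n$. For each of them, $\Pb(N_u'\leq1)\leq(n+1)e^{-(n-4)p_u}$, so their total contribution is smaller than any power of $n$. All other nodes satisfy $1\leq(\log n)^{2|a|}(np_u)^a$. This gives (\ref{rem2}).
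\end{proof}

\paragraph{Third Moments.} The next lemma will supply the Lyapunov conditions.

\begin{lmm}\label{lem-third}
We have $\|Z_k\|_3\leq q^{-k/6}\|Z_k\|_2$. Moreover, if $\rho-1\leq s\leq1$ and $\Phi(s)\leq1$, then $W_{1,t}\in L^3$ for some $t\in(0,s+1/6)$.
\end{lmm}

\begin{proof}
We first show that for independent Bernoulli$(\beta)$ variables $\omega_e$ and finitely many $c_e\geq0$,
\begin{equation}\label{bern}
\beta^{1/6}\Big\|\sum c_e\omega_e\Big\|_3\leq\Big\|\sum c_e\omega_e\Big\|_2.
\end{equation}
Normalize $\sum c_e=1$, and put $x=\sum c_e^2$ and $y=\sum c_e^3$. Then (\ref{bern}) reads
\[
\beta^2+3\beta(1-\beta)x+(1-\beta)(1-2\beta)y\leq\big(\beta+(1-\beta)x\big)^{3/2}.
\]
If $\beta\geq1/2$, we use $1-3x+2y=6\sum_{i<j<k}c_ic_jc_k\geq0$. It bounds the left side by $1-\frac32(1-\beta)(1-x)$, which is a tangent of the convex right side.

If $\beta<1/2$, we replace $y$ by its upper bound $x^{3/2}$, and let $F(x)$ be the right side minus the left. Then $F(0)\geq0=F(1)$, and $F'(v^2)$ has the sign of $\sqrt{\beta+(1-\beta)v^2}-2\beta-(1-2\beta)v$. This expression is convex in $v$ and vanishes at $v=1$. Hence $F'$ can change sign on $(0,1)$ only from positive to negative. So $F\geq0$, and (\ref{bern}) follows.

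Next, suppose that two families of non-negative i.i.d.\ edge weights satisfy
\begin{equation}\label{linear}
\Big\|\sum c_e\eta_e\Big\|_3\leq\varrho\,\Big\|\sum c_e\xi_e\Big\|_2\qquad\text{for all }c_e\geq0.
\end{equation}
Let $P$ be a polynomial with non-negative coefficients which is a linear form in the weights of each of the levels $1,\ldots,k$. Then $\|P(\eta)\|_3\leq\varrho^k\|P(\xi)\|_2$. Indeed, apply (\ref{linear}) to level $k$ conditionally on the other levels, exchange the two norms by Minkowski's inequality, and use induction. Together with (\ref{bern}), this proves the first claim.

For the second claim, let $\xi_e=p_{X(e)}^s$, $\mu_1=m(1+s)$, $\mu_2=m(1+2s)$ and $\beta=\mu_1^2/\mu_2$. The variable $\tilde\xi_e=\mu_1\omega_e/\beta$ has the same first two moments as $\xi_e$. With $\alpha=\max_jp_j$, we have $\mu_2\leq\alpha^s\mu_1$ and $\mu_1>\alpha^{1+s}$, so $\beta>\alpha$. Therefore
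\[
m(\tfrac76+s)<\beta^{1/6}\mu_1,\qquad m(\tfrac43+2s)<\beta^{1/3}\mu_2,\qquad m(\tfrac32+3s)<\mu_2^{3/2}.
\]
The left sides are the first three moments of $p_{X(e)}^{s+1/6}$, and the right sides are those of $\beta^{1/6}\tilde\xi_e$. By continuity, there are $t\in(0,s+1/6)$ and $\varrho<1$ such that the first three moments of $\eta_e=p_{X(e)}^t$ are bounded by those of $\varrho\beta^{1/6}\tilde\xi_e$. Expanding the cube and using (\ref{bern}) gives (\ref{linear}). By Lemma~\ref{lem-two}, $\|W_{1,t}^{(k)}\|_3\leq\varrho^k\sqrt{k+1}$, which is summable.
\end{proof}

\paragraph{The G-trie of Two Keys.} Put $\lambda:=-\log(Mq)>0$, so that $\E Z_k=e^{-\lambda k}$. We have $T^\theta\geq\sum_kZ_k^\theta$ for $\theta\geq1$. Conversely, if $\sum_k\E Z_k^{\theta'}<\infty$ and $1\leq\theta<\theta'$, then $\|Z_k\|_\theta$ decays exponentially by H\"older's inequality. Hence
\begin{equation}\label{kappa}
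\kappa=\sup\Big\{\theta\geq1:\ \sum_k\E Z_k^\theta<\infty\Big\}.
\end{equation}
Since $Z_k\leq M^k$, this shows that $\kappa>1$.

\begin{lmm}\label{lem-kappa}
We have $\kappa\leq1+\lambda/D$, where $D:=0.657\,(1-1/M)\,q^2$.
\end{lmm}

\begin{proof}
Under $\Pb^*$, choose a uniformly random path of length $k$ and force its edges to be open. By Jensen's inequality,
\begin{equation}\label{spine}
\E Z_k^\theta=e^{-\lambda k}\,\E^*Z_k^{\theta-1}\geq\exp\big(-\lambda k+(\theta-1)\E^*\log Z_k\big).
\end{equation}
Call $i<k$ {\it good} if the steps $i$ and $i+1$ of the path differ and the other two edges of the square that they span are open. These events are independent, each with probability $\eta=(1-1/M)q^2\leq1/8$.

Every set of good positions, no two of them adjacent, yields a different open path. Let $n_i$ count such sets within $\{1,\ldots,i\}$. If $i$ is good, then $n_i=n_{i-1}+n_{i-2}\geq\frac32n_{i-1}$, and $n_i=2n_{i-1}$ if in addition $i-1$ is not good. Thus
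\[
\E^*\log Z_k\geq(k-1)\,\eta\,\big(\log2-\eta\log\tfrac43\big)\geq(k-1)D.
\]
The claim follows from (\ref{kappa}) and (\ref{spine}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-tail}]
Let $\mu_k(v)$ count the open paths from the root to the vertex $v$ of level $k$, and let $V_k$ be the support of $\mu_k$. Put $\tau:=\min\{k\geq1:|V_k|\leq1\}$. All open paths of length at least $\tau$ pass through a single vertex of level $\tau$. Therefore
\begin{equation}\label{perp}
T\stackrel d=Q+RT',\qquad Q:=\sum_{k<\tau}Z_k,\qquad R:=Z_\tau\leq MQ,
\end{equation}
where $T'$ is a copy of $T$ independent of $(Q,R)$. The main point is to show that $Q$ has a finite moment of order greater than $\kappa$.

By exploring the open cluster of the root one vertex at a time, we see that it has more than $j$ vertices with probability at most $\Pb({\rm Bin}(Mj,q)\geq j)\leq e^{-c_1j}$, where $c_1>0$. Fix an even $K$ with $M^{\kappa+1}e^{-c_1K/2}\leq1/2$. Call the level $k$ {\it narrow} if $|V_k|\leq K$, and let $\nu_k$ count the narrow levels among $0,\ldots,k-1$. Then
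\begin{equation}\label{wide}
\E\big(Z_k^{\kappa+1};\ \nu_k<k/2\big)\leq2^{-k}.
\end{equation}

Let $1<\theta<\kappa$. For a non-negative vector $\mu$ on a level, put
\[
H(\mu):=\sum_{j\geq0}\E\Big(\sum_v\mu(v)Z_j^v\Big)^\theta,
\]
where $Z^v_j$ counts the open paths of length $j$ from $v$. A unit mass has the value $H_0:=\sum_j\E Z_j^\theta<\infty$. Let $\cF_k$ be generated by the edges of the first $k$ levels. Minkowski's inequality and the Markov property give
\[
Z_k^\theta\leq H(\mu_k)\leq Z_k^\theta H_0,\qquad H(\mu_k)=Z_k^\theta+\E\big(H(\mu_{k+1})\mid\cF_k\big).
\]
Suppose that $\tau>k$ and that $k$ is narrow. Some $v\in V_k$ has $\mu_k(v)\geq Z_k/K$. With conditional probability at least $q(1-q)^{MK}$, exactly one edge leaving $V_k$ is open and it leaves $v$. Hence
\[
\E\big(H(\mu_{k+1});\ \tau=k+1\mid\cF_k\big)\geq c_2H(\mu_k),\qquad c_2:=q(1-q)^{MK}K^{-\kappa}.
\]
It follows that $(1-c_2)^{-\nu_k}H(\mu_k)\1\{\tau>k\}$ is a supermartingale, and so
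\[
\E\big(Z_k^\theta;\ \tau>k,\ \nu_k\geq k/2\big)\leq H_0(1-c_2)^{k/2}.
\]
The constant $c_2$ does not depend on $\theta$. We may therefore take $\theta=\kappa-\epsilon$, with $0<\epsilon<\min(1,\kappa-1)$ so small that $M^{2\epsilon}\sqrt{1-c_2}<1$. Using $Z_k\leq M^k$ and (\ref{wide}), we find that $\E(Z_k^{\kappa+\epsilon};\tau>k)$ decays exponentially. Thus $Q,R\in L^{\kappa+\epsilon}$.

For $1\leq\theta\leq\kappa+\epsilon$, we have $\E T^\theta<\infty$ if and only if $\E R^\theta<1$. Necessity follows from (\ref{perp}) and $Q\geq1$. Sufficiency follows by iterating (\ref{perp}) and using Minkowski's inequality. By continuity of $\theta\mapsto\E R^\theta$,
\begin{equation}\label{crit}
\E R^\kappa=1\qquad\text{and}\qquad\E T^\kappa=\infty.
\end{equation}
If the open cluster is exactly a $1\times1$ or a $1\times2$ rectangle, then $R=2$ or $R=3$, respectively. Hence $\log R$, given $R>0$, is non-arithmetic.

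Goldie's theorem \cite[Theorem 4.1]{Go} states that if $\E R^\kappa=1$, $\E R^\kappa\log^+R<\infty$, $\E Q^\kappa<\infty$, and $\log R$ given $R>0$ is non-arithmetic, then the solution of (\ref{perp}) satisfies
\[
x^\kappa\,\Pb(T>x)\longrightarrow c_0=\frac{\E\big((Q+RT')^\kappa-(RT')^\kappa\big)}{\kappa\,\E(R^\kappa\log R)}.
\]
Here $c_0>0$ because $Q\geq1$. By (\ref{crit}), $\kappa>2$ is equivalent to $T\in L^2$, so the criterion for $\kappa>2$ follows from Lemma~\ref{lem-two}. The last assertion follows from Lemma~\ref{lem-kappa}.
\end{proof}

\paragraph{Two Estimates for the Grid.} On the grid $f_1=0$, so $B(z)/z^2$ is increasing and $B(z)\leq(1-1/M)z^2$ on $[0,1]$.

\begin{lmm}\label{lem-grid}
\begin{itemize}
\item[(a)] For a uniform source, $Mq+B(M^2q^2)<1$.
\item[(b)] If $\gamma=3/2$, there is $\vartheta\in(1,2)$ with $W_{1,1}\in L^\vartheta$ and $1+1/\vartheta<2/\kappa$. In particular, $\kappa<4/3$.
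\end{itemize}
\end{lmm}

\begin{proof}
(a) Two distinct vertices have at most one common child, so $f_k\leq(M-1)/M^3$. For $x=Mq=M/A\leq M/(M+1)$, we get
\[
\frac{B(x^2)}{1-x}\leq\frac{M-1}{M^3}\cdot\frac{x^4}{(1-x)^2}\leq\frac{M(M-1)}{(M+1)^2}<1.
\]

(b) Put $z_2=0.96$, $z_3=0.98$, and $z_M=1$ for $M\geq4$. We first check that
\begin{equation}\label{zM}
z_M/\sqrt M+B(z_M)<1.
\end{equation}
Let $\Gamma_M(z)$ be the generating function of the probabilities that two independent random paths are at the same vertex at time $k$. Since $1/\Gamma_M(z)=1-z/M-B(z)$, inequality (\ref{zM}) is equivalent to
\[
(\sqrt M-1)\,z_M\,\Gamma_M(z_M)<M.
\]
For $M=2$ we have $\Gamma_2(z)=(1-z)^{-1/2}$, and the left side is less than $1.99$.

In general, $\Gamma_M(z)=\E(1-z|\bar\zeta_M|^2)^{-1}$, where $\bar\zeta_M$ is the average of $M$ independent uniform points on the unit circle. By Jensen's inequality, $\Gamma_M$ is non-increasing in $M$. The sum of two of these points has modulus $2\cos t$, with $t$ uniform on $[0,\pi/2]$. We integrate out one further angle $\phi$ by $\E(a-b\cos\phi)^{-1}=(a^2-b^2)^{-1/2}$.

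For $M=3$, using $(1+2\cos t)^2\leq9-6\sin^2t$ and then the Cauchy--Schwarz inequality, we get
\begin{align*}
\Gamma_3(z)&=\E\Big[\big(1-\tfrac z9(1+2\cos t)^2\big)\big(1-\tfrac z9(1-2\cos t)^2\big)\Big]^{-1/2}\\
&\leq\sqrt{\tfrac98}\;\E\big[(1-z)\cos^2t+(1-\tfrac z3)\sin^2t\big]^{-1/2}\leq\sqrt{\tfrac98}\,\big[(1-z)(1-\tfrac z3)\big]^{-1/4}.
\end{align*}
Thus $\Gamma_3(0.98)<3.2$, which suffices. For $M=4$, with two independent angles $t,t'$,
\begin{align*}
\Gamma_4(1)&=\E\Big[\big(1-\tfrac14(\cos t+\cos t')^2\big)\big(1-\tfrac14(\cos t-\cos t')^2\big)\Big]^{-1/2}\\
&\leq\sqrt{\tfrac83}\;\E(\sin^2t+\sin^2t')^{-1/2}\leq\sqrt{\tfrac83}\int_0^1\!\!\int_0^1\frac{{\rm d}x\,{\rm d}y}{\sqrt{x^2+y^2}}\leq\frac{2\pi}{\sqrt3}<4.
\end{align*}
As $(\sqrt M-1)/M\leq1/4$, this proves (\ref{zM}) for all $M\geq4$.

Now let $\gamma=3/2$. Since $m(3)\leq q^{3/2}$,
\[
1\leq\Phi(1)\leq M^{-1/2}e^{-3\lambda/2}+B(e^{-2\lambda}).
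\]
For $M\geq4$ this contradicts (\ref{zM}). So $M\in\{2,3\}$, and the bound $B(z)\leq(1-1/M)z^2$ forces $\lambda<1/5$. Put
\[
\ell:=-\log z_M+2\lambda/5,\qquad x:=e^{2\lambda-\ell},\qquad\alpha:=z_M/\sqrt M<0.68.
\]
By (\ref{zM}),
\[
xMm(3)+B(xM^2q^2)<\alpha e^{\lambda/10}+(1-\alpha)e^{-4\lambda/5}\leq\alpha(1+0.11\lambda)+(1-\alpha)(1-0.7\lambda)\leq1.
\]
As $\Phi(1)\geq1$, this implies $x<1$, that is, $\lambda/\ell<1/2$. Lemma~\ref{lem-two} gives $\|W_{1,1}^{(k)}\|_2\leq Ce^{(\ell/2-\lambda)k}$, while $\|W_{1,1}^{(k)}\|_1=e^{-\lambda k}$. By H\"older's inequality,
\begin{equation}\label{interp}
W_{1,1}\in L^\vartheta\qquad\text{whenever}\quad0<1-1/\vartheta<\lambda/\ell.
\end{equation}

Finally, $D=D_0e^{-2\lambda}$, where $D_0=0.657(M-1)/M^3<0.1$. We have $D_0>-2\log z_M$: for $M=2$ this follows from $0.0821>0.0817$, and for $M=3$ from $0.048>0.041$. Hence $D+\lambda\geq D_0+4\lambda/5>2\ell$. By Lemma~\ref{lem-kappa},
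\[
\frac2\kappa\geq2-\frac{2\lambda}{D+\lambda}>2-\frac\lambda\ell.
\]
It remains to choose $1-1/\vartheta$ slightly below $\lambda/\ell$ in (\ref{interp}).
\end{proof}

\section{Size: Uniform Case}\label{unif}

In this section $p_j=1/A$ for all $j$. Then $Y_n$ is constant, so $L_n=0$. By Lemma~\ref{lem-grid}(a) and Proposition~\ref{pro-tail}, $\kappa>2$.

The function $a\mapsto Mm(2+2a)+B(M^2m(2+a)^2)$ exceeds $1$ at $a=\rho/2-1$ and is less than $1$ at $a=0$. Let $a_*\in(\rho/2-1,0)$ be the point where it equals $1$. For $W^{(k)}_{2,a_*}=A^{-a_*k}Z_k$, the block weights in the proof of Lemma~\ref{lem-two} form a probability distribution, and $z<1$. The block length is aperiodic and has finite mean. So the renewal theorem gives
\begin{equation}\label{unif-mom}
\E Z_k^2\leq CA^{2a_*k},\qquad\E\sum_v\mu_k(v)^2\geq cA^{2a_*k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We first discard the terms of order three and higher. For $a=a_*-1/2$, we have $m(3+2a)=m(2+2a_*)$ and $m(3+a)<m(2+a_*)$. Since $B$ is strictly increasing, Lemma~\ref{lem-two} applies with strict inequalities, and it still does after $a$ is decreased by a small $\epsilon>0$. Thus $W_{3,a_*-1/2-\epsilon}\in L^2$, and (\ref{rem2}) gives
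\[
\|S_n^{[\geq3]}\|_2=o(n^{1+a_*}).
\]

Identify the alphabet with ${\mathbb Z}/A{\mathbb Z}$, so that keys are uniform elements of a compact abelian group. By (\ref{second}),
\[
S_n^{[2]}=\sum_{i<j}h(X_i-X_j),\qquad h(X_1-X_2):=\sum_k\psi_n(A^{-k})(Z_k-\E Z_k),
\]
where $h$ is even and has mean zero. The terms of $S_n^{[2]}$ are uncorrelated.

By (\ref{phipsi}) and (\ref{unif-mom}), $\|h\|_2\leq Cn^{a_*}$. For a lower bound, let $k$ be minimal with $A^k\geq4n$. Then $\psi_n(A^{-j})\geq1/2$ for $j\geq k$, and
\[
\E(h\mid\cF_k)-\E(h\mid\cF_{k-1})=(Z_k-MqZ_{k-1})\sum_{j\geq k}\psi_n(A^{-j})(Mq)^{j-k}.
\]
The second moment of this increment is at least $\frac14Mq(1-q)\,\E\sum_v\mu_{k-1}(v)^2\geq cn^{2a_*}$. Consequently, $\Var(S_n)\sim\binom n2\|h\|_2^2\asymp n^{2+2a_*}$. (The order of the variance in this case is due to \cite{JaMa}.)

Let $\tilde h$ be the part of $h$ with $k\leq\frac32\log_An$, and put $v=\|\tilde h\|_2^2$. Then $\|h-\tilde h\|_2=O(n^{3a_*/2})=o(\sqrt v)$, so we may replace $h$ by $\tilde h$. From Lemma~\ref{lem-third} and $Mq=A^{\rho-2}$, we obtain
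\[
\|\tilde h\|_3\leq Cn^{1/4}\sqrt v,\qquad\|\tilde h\|_1\leq Cn^{\rho-2}=o(\sqrt v).
\]

Consider the martingale differences $D_j=\sum_{i<j}\tilde h(X_i-X_j)$. Given $X_j$, the summands are i.i.d.\ with the law of $\tilde h$. Rosenthal's inequality therefore gives
\[
\sum_j\E|D_j|^3\leq C\big(n^{2+3/4}+n^{5/2}\big)v^{3/2}=o\big((n^2v)^{3/2}\big).
\]
The sum of the conditional variances is
\[
\binom n2v+2\sum_{i<i'}(n-i')\,(\tilde h*\tilde h)(X_i-X_{i'}),
\]
where $*$ is convolution on the group. The terms of the last sum are centered and uncorrelated. By Young's inequality, its variance is at most $Cn^4\|\tilde h\|_1^2\|\tilde h\|_2^2=o(n^4v^2)$. The martingale central limit theorem \cite[Corollary 3.1]{HaHe} completes the proof.
\end{proof}

\section{Size: Non-Uniform Case}\label{non-unif}

From now on the source is non-uniform. We treat the linear part first and then the two phases.

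\paragraph{The Linear Part.} If $\gamma<3/2$, then $\Phi(s_*)\leq1$, and Lemma~\ref{lem-two} gives
\begin{equation}\label{Ws}
W_{1,s}\in L^2\qquad\text{for }s_*<s\leq1.
\end{equation}

\begin{pro}\label{pro-lin}
If $\gamma<3/2$, then $\sigma_n=n^{\gamma+o(1)}$ and $L_n/\sigma_n\dto N(0,1)$.
\end{pro}

\begin{proof}
By (\ref{phipsi}), $Y_n\leq n^sW_{1,s}$ for $0\leq s\leq1$. So (\ref{Ws}) gives $\Var(Y_n)\leq n^{2s_*+o(1)}$. For the matching lower bound, we distinguish two cases.

\smallskip\noindent Case 1: $s_*>\rho-1$. Here $\Phi(s_*)=1$. Consider the blocks from Lemma~\ref{lem-two} together with labels on their edges. Give a labeled block the weight $p\,(p'p'')^{s_*}$, where $p$ is the probability of all its labels and $p',p''$ are the probabilities of the labels on its two paths. These weights sum to $\Phi(s_*)=1$. Under this distribution, $-\log p'$ and $-\log p''$ have the same positive mean $d$, which is finite because $Mm(1+s_*)<1$.

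Concatenate $\lceil(1+\epsilon)d^{-1}\log n\rceil$ independent blocks. This produces a pair of nodes $(u,u')$, and each pair is obtained with probability either $0$ or $(p_up_{u'})^{s_*}\E(I_uI_{u'})$. By the law of large numbers, both $p_u$ and $p_{u'}$ lie in $[n^{-1-2\epsilon},n^{-1}]$ with probability tending to one. On this interval $\varphi_n\geq cn^{-2\epsilon}$. Hence $\E Y_n^2\geq cn^{2s_*-4\epsilon}$.

On the other hand, $\E Y_n\leq n^s\E W_{1,s}=O(n^s)$ for every $s\in(\rho-1,s_*)$. Thus $\Var(Y_n)\geq n^{2s_*-o(1)}$.

\smallskip\noindent Case 2: $s_*=\rho-1$. Fix an edge $e$ leaving the root. Up to a term independent of $j$, the mean $\E(Y_n\mid X(e)=j)$ equals $\sum_up_u\varphi_n(p_jp_u)$. Since $|\varphi_n(x)-nxe^{-nx}|\leq Cx$ and $\sum_up_u^2<\infty$, this sum is
\[
(np_j)^{\rho-1}\sum_{k\geq0}\E\,g\big(\log(np_j)-\Sigma_k\big)+O(1),\qquad g(t):=\exp\big((2-\rho)t-e^t\big).
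\]
Here $\Sigma_k$ is a random walk whose steps equal $-\log p_i$ with probability $Mp_i^\rho$. The function $g$ is positive and directly Riemann integrable. By the key renewal theorem, the series equals $P(\log(np_j))+o(1)$. The function $P$ is a positive constant in the non-arithmetic case. Otherwise it is continuous and positive, and every $\log p_i$ is a period.

In both cases the sum is $(np_j)^{\rho-1}(P(\log n)+o(1))$. As the $p_j$ are not all equal, we conclude that $\Var(Y_n)\geq\Var(\E(Y_n\mid X(e)))\geq cn^{2\rho-2}$.

\smallskip
It remains to prove normality. Write $Y_n=Y_n'+Y_n''$, where $Y_n''$ is the contribution of the nodes in
\begin{equation}\label{deep}
\cD:=\{u:\ p_u\leq n^{-1-\delta}\}.
\end{equation}
With $t$ from Lemma~\ref{lem-third}, choose $\delta>0$ such that $(1+\delta)t<s_*+1/6$. For $s_*<s<1$,
\begin{equation}\label{deep-lin}
Y_n''\leq n\sum_{u\in\cD}p_uI_u\leq n^{s-\delta(1-s)}W_{1,s}.
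\end{equation}
Taking $s$ close to $s_*$ shows that $\|Y_n''\|_2^2=o(\Var(Y_n))$. Moreover, $Y_n'\leq n^{(1+\delta)t}W_{1,t}$, so
\[
\frac{\|Y_n'\|_3}{n^{1/6}\sqrt{\Var(Y_n)}}\leq n^{(1+\delta)t-s_*-1/6+o(1)}\longrightarrow0.
\]
This is Lyapunov's condition for the sum of $n$ independent copies of $Y_n'$.
\end{proof}

\paragraph{The Gaussian Phase.} The following lemma controls the higher-order terms.

\begin{lmm}\label{lem-a}
If $\gamma<3/2$, then $W_{2,\gamma-1-\epsilon}\in L^2$ for all small $\epsilon>0$. If $\gamma=3/2$, then $W_{2,1/2}\in L^2$. Moreover, $\gamma\leq1$ implies $\kappa>2$.
\end{lmm}

\begin{proof}
Let $\gamma<3/2$ and $a=\gamma-1$. Then $m(2+2a)=m(1+2s_*)$ and $m(2+a)<m(1+s_*)$. Since $\Phi(s_*)\leq1$ and $B$ is strictly increasing, the inequalities in Lemma~\ref{lem-two} are strict. They remain so when $a$ is decreased slightly.

For $a=1/2$, we have $y\leq Mq^{3/2}<M^{-1/2}$ and $z\leq M^2q^{5/2}<M^{-1/2}$. Hence $y+B(z)<M^{-1/2}+(1-1/M)/M<1$.

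If $\gamma\leq1$, then $T\leq W_{2,\gamma-1-\epsilon}\in L^2$, and so $\kappa>2$ by (\ref{crit}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{lem-grid}(b), $\gamma<3/2$, so Proposition~\ref{pro-lin} applies. If $\gamma\leq1$, then (\ref{rem2}) and Lemma~\ref{lem-a} give $\|S_n^{[\geq2]}\|_2=O(n^{\gamma-\epsilon/2})=o(\sigma_n)$.

If $\gamma>1$, choose $\theta\in(1,2]$ with $2/\gamma<\theta<\kappa$, taking $\theta=2$ when $\kappa>2$. Then (\ref{rem1}) gives $\|S_n^{[\geq2]}\|_\theta\leq Cn^{2/\theta}\|T\|_\theta=o(\sigma_n)$.

This proves the limit law and, for $\kappa>2$, the variance asymptotics. For $\kappa\leq2$, the variance is infinite by (\ref{crit}) and $S_n\geq T$.
\end{proof}

\paragraph{The Stable Phase.} We use the following conditioning principle; see Jakubowski \cite{Jak}. If $(D_j)_{j\leq n}$ is a row of an adapted array and $\prod_j\E(e^{\ii D_j}\mid{\mathcal G}_{j-1})$ converges in probability to a constant $\chi\neq0$, then $\E\exp(\ii\sum_jD_j)\to\chi$. To see this, stop just before the partial product drops below $|\chi|/2$ in modulus. The ratio of the exponential to the product is then a bounded martingale with mean one.

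\begin{proof}[Proof of Theorem~\ref{main}(iii) and (iv)]
Assume $\kappa<2$ and $\gamma\kappa\leq2$, and put $b_n:=n^{2/\kappa}$. We will show that
\begin{equation}\label{goal}
S_n^{[\geq2]}/b_n\dto\cZ,
\end{equation}
and that for $\gamma<3/2$ this holds jointly with the convergence of $L_n/\sigma_n$, with independent limits.

This suffices. In case (iv), $\gamma<3/2$ by Lemma~\ref{lem-grid}(b). In case (iii), $L_n/b_n\to0$ in probability. For $\gamma<3/2$ this follows from Proposition~\ref{pro-lin}. For $\gamma=3/2$, inequality (\ref{vbe}) and Lemma~\ref{lem-grid}(b) give $\|L_n\|_\vartheta\leq Cn^{1+1/\vartheta}\|W_{1,1}\|_\vartheta=o(b_n)$.

\smallskip\noindent Step 1: Reduction to a $U$-statistic. By Lemmas~\ref{lem-grid} and~\ref{lem-a}, there is $a>0$ with $1+a<2/\kappa$ and $W_{2,a}\in L^2$. Choose $\delta>0$ with $1+(1+\delta)a<2/\kappa$, and define $\cD$ by (\ref{deep}). Then
\begin{equation}\label{shallow}
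\Big\|\sum_{u\notin\cD}I_u(X_1)I_u(X_2)\Big\|_2\leq n^{(1+\delta)a}\|W_{2,a}\|_2=o(b_n/n).
\end{equation}
By (\ref{rem1}), $\|S_n^{[\geq2]}(\cD^c)\|_2=o(b_n)$.

Next, we claim that $\|W_{3,-1/\theta}\|_\theta\leq\|T\|_\theta$ for $\theta\geq1$. As a function of a single edge weight $\xi$, a sum over paths has the form $y+c\xi$ with $y,c\geq0$. For the weight occurring in $W_{3,-1/\theta}$,
\[
\E(y+c\xi)^\theta-y^\theta=\sum_jp_j^2\Big((p_j^{1/\theta}y+c)^\theta-(p_j^{1/\theta}y)^\theta\Big)\leq q\big((y+c)^\theta-y^\theta\big),
\]
by convexity. The right side is the same quantity for a Bernoulli$(q)$ weight. The claim follows by replacing the weights one at a time, for paths of bounded length, and then using monotone convergence. For $\theta<\kappa$ close to $\kappa$, inequality (\ref{rem1}) now gives
\[
\|S_n^{[\geq3]}(\cD)\|_\theta\leq Cn^{3/\theta}n^{-(1+\delta)/\theta}\|W_{3,-1/\theta}\|_\theta\leq Cn^{(2-\delta)/\theta}=o(b_n).
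\]

It remains to study $S_n^{[2]}(\cD)$. By (\ref{second}), it equals $U(K):=\sum_{i<j}\Delta_i\Delta_jK(X_i,X_j)$, where
\[
K(x,x'):=\sum_{u\in\cD}\psi_n(p_u)I_u(x)I_u(x').
\]

\smallskip\noindent Step 2: The kernel. On $\cD$ we have $1-2n^{-\delta}\leq\psi_n(p_u)\leq1$. So $0\leq K\leq T$ for large $n$. By Proposition~\ref{pro-tail}, (\ref{shallow}) and Chebyshev's inequality,
\begin{equation}\label{levy}
\binom n2\Pb(K>xb_n)\longrightarrow\nu((x,\infty)),\qquad x>0.
\end{equation}
We also need to know that a single key rarely takes part in several large values of $K$. Put $g_n(x):=(n/b_n)\,\E K(x,X)$, where $X$ is a random key. We claim that for some $\vartheta\in(1,2]$,
\begin{equation}\label{hub}
n\,\E g_n(X)^\vartheta\longrightarrow0.
\end{equation}
Indeed, $b_ng_n\leq n\sum_{u\in\cD}p_uI_u$. If $\gamma<3/2$, the second inequality in (\ref{deep-lin}) gives $\sqrt n\,\|g_n\|_2\leq Cn^{s+1/2-\delta(1-s)-2/\kappa}$. This tends to zero for $s$ close to $s_*$, even when $\gamma\kappa=2$. If $\gamma=3/2$, use $b_ng_n\leq nW_{1,1}$ and Lemma~\ref{lem-grid}(b).

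\smallskip\noindent Step 3: Truncation. Fix $\eta>0$ and put $K^>:=K\1\{K>\eta b_n\}$. By orthogonality and Proposition~\ref{pro-tail},
\begin{equation}\label{small}
\E\,U(K-K^>)^2\leq n^2\,\E\min(T,\eta b_n)^2\leq C\eta^{2-\kappa}b_n^2.
\end{equation}
For the large values,
\[
U(K^>)=\sum_{i<j}K^>(X_i,X_j)-\binom n2\E K^>-(n-1)\sum_i\big(\E(K^>(X_i,X)\mid X_i)-\E K^>\big).
\]
The last term is $o(b_n)$ in $L^\vartheta$, by (\ref{vbe}) and (\ref{hub}). By (\ref{levy}) and $K\leq T$, we have $\binom n2\E K^>/b_n\to\int_\eta^\infty x\,\nu({\rm d}x)$.

\smallskip\noindent Step 4: The large values. Fix real $t_1,t_2$. Put $y(x):=t_1(Y_n(x)-\E Y_n)/\sigma_n$ if $\gamma<3/2$. If $\gamma=3/2$, put $t_1=0$ and $y=0$. Define
\[
D_j:=y(X_j)+\frac{t_2}{b_n}\sum_{i<j}K^>(X_i,X_j),\qquad f(x,x'):=e^{\ii t_2K^>(x,x')/b_n}-1.
\]
Let $J_j$ count the $i<j$ with $K(X_i,X_j)>\eta b_n$. Given $X_j$, it is binomial with success probability $r(X_j)$, where $r(x):=\Pb(K(x,X)>\eta b_n)\leq g_n(x)/(\eta n)$. Since $e^{\ii D_j}=e^{\ii y(X_j)}\prod_{i<j}(1+f(X_i,X_j))$, we have
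\[
e^{\ii D_j}=e^{\ii y(X_j)}+\sum_{i<j}f(X_i,X_j)+{\mathcal E}_j,\qquad|{\mathcal E}_j|\leq3J_j\1\{J_j\geq2\}+2J_j\big|e^{\ii y(X_j)}-1\big|.
\]
The conditional mean of $J_j\1\{J_j\geq2\}$ is at most $\min(nr,(nr)^2)\leq(nr)^\vartheta$. Let $\vartheta'\geq2$ be the conjugate exponent of $\vartheta$. Then $n\E|e^{\ii y}-1|^{\vartheta'}\leq Cn\E y^2=O(1)$. So H\"older's inequality and (\ref{hub}) give
\[
\sum_j\E|{\mathcal E}_j|\leq3n\E(nr)^\vartheta+C\big(n\E(nr)^\vartheta\big)^{1/\vartheta}\longrightarrow0.
\]

Let ${\mathcal G}_j=\sigma(X_1,\ldots,X_j)$ and $\bar f(x)=\E f(x,X)$, so that $|\bar f|\leq2r$. Then
\[
w_j:=\E(e^{\ii D_j}\mid{\mathcal G}_{j-1})-1=(\E e^{\ii y}-1)+\sum_{i<j}\bar f(X_i)+\E({\mathcal E}_j\mid{\mathcal G}_{j-1}).
\]
Since $\E r=O(n^{-2})$, the sums $\sum_j|w_j|$ are tight and $\max_j|w_j|\to0$ in probability. By Proposition~\ref{pro-lin}, $n(\E e^{\ii y}-1)\to-t_1^2/2$. By (\ref{vbe}) and (\ref{hub}), the sum $\sum_i(n-i)\bar f(X_i)$ differs from its mean $\binom n2\E f$ by $o(1)$ in probability. With (\ref{levy}), we conclude that
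\[
\prod_j(1+w_j)\longrightarrow\exp\Big(-\frac{t_1^2}2+\int_\eta^\infty(e^{\ii t_2x}-1)\,\nu({\rm d}x)\Big)
\]
in probability. The conditioning principle shows that $\E\exp(\ii\sum_jD_j)$ has the same limit. Subtracting the centering from Step 3 and letting $\eta\to0$, which (\ref{small}) permits, proves (\ref{goal}) together with the joint convergence.
\end{proof}

\begin{Rem}\label{rem-ex}
We verify the planar examples from the introduction. The claims about the variance follow from Proposition~\ref{pro-tail}, and they settle the first example.

For $(0.6,0.2,0.2)$ we have $q=0.44$. Lemma~\ref{lem-two} applies to $T$ with $x=0.95$. Hence $\E Z_k^{1.7}=O\big((0.88^{0.3}\,0.95^{-0.7})^k\big)$, which is summable, and $\kappa\geq1.7$. Also $m(1.8)>1/2$, so $\gamma\geq\rho-1/2>1.3$. Thus $\gamma\kappa>2$.

For $(0.66,0.17,0.17)$, Lemma~\ref{lem-kappa} gives $\kappa<1.17$. More generally, it gives $\kappa<4/3$ whenever $0.49\leq q<1/2$. All these sources therefore have a stable limit.
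\end{Rem}

\section{Extensions}\label{ext}

Let $G$ be homogeneous with outdegree $M\geq2$, and suppose that it is not a tree. Define $B$, $\kappa$, $\gamma$ and $R$ from $G$ as before. Then $B$ is strictly increasing.

\begin{thm}\label{general}
Assume that the source is non-uniform and that $\gamma<3/2$. Then $1<\kappa<\infty$, and part (ii) of Theorem~\ref{main} holds for $G$.

If $\log R$, given $R>0$, is non-arithmetic, then parts (iii) and (iv) hold as well. If it is arithmetic, $\kappa<2$ and $\gamma\kappa<2$, then $(S_n-\E S_n)/n^{2/\kappa}$ is tight, and every limit point is infinitely divisible with a non-zero L\'evy measure.
\end{thm}

\begin{proof}
Apart from homogeneity and $B\neq0$, the arguments for non-uniform sources used the grid in three places: in the case $\gamma=3/2$, which is now excluded; in Lemma~\ref{lem-kappa}; and in showing that $\log R$ is non-arithmetic.

To replace Lemma~\ref{lem-kappa}, fix a bubble, of length $j$ say. Cut the random path in (\ref{spine}) into segments of length $j$. Each segment independently has probability at least $(q/M)^j$ of being one side of a copy of this bubble whose other side is open. So $\E^*\log Z_k\geq\lfloor k/j\rfloor(q/M)^j\log2$, and
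\begin{equation}\label{kappa-gen}
\kappa\leq1+\frac{j\lambda}{(q/M)^j\log2}.
\end{equation}
This proves everything except the assertion about the arithmetic case.

In that case, the arithmetic version of Goldie's theorem, due to Grincevi\v{c}ius \cite{Gr} (see also \cite{Kev}), gives $\Pb(T>x)\asymp x^{-\kappa}$ under the same moment conditions. Hence every subsequence has a further subsequence along which (\ref{levy}) holds at all continuity points, for some measure $\nu$ with $\nu((x,\infty))\asymp x^{-\kappa}$. Steps 1--4 apply along it, with $\eta$ restricted to continuity points. They give the centered infinitely divisible limit with L\'evy measure $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
For a tree, apply \cite[Theorem 1]{FuYu}. Otherwise, take $M$ letters of probability $(1-\delta)/M$ and one letter of probability $\delta$. As $\delta\to0$,
\[
Mq=1-2\delta+O(\delta^2),\qquad Mm(3)=\frac{1-3\delta}{M}+O(\delta^2).
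\]
So the source is non-explosive for small $\delta$. Since $B(z)\leq(1-1/M)z$,
\[
\Phi(1)\leq\frac{1-3\delta}M+\Big(1-\frac1M\Big)(1-4\delta)+O(\delta^2)<1,
\]
and thus $\gamma<3/2$. By (\ref{kappa-gen}), $\kappa<4/3$ for small $\delta$, so $\gamma\kappa<2$. By Theorem~\ref{general}, $(S_n-\E S_n)/n^{2/\kappa}$ has a limit point which is neither degenerate nor normal. The convergence of types theorem now rules out a normal limit under any centering and scaling.
\end{proof}

\section{Conclusion}\label{con}

We have determined the limit law of the size of G-tries on all grids and for all non-explosive memoryless sources. The mean cannot distinguish a grid from a tree, but the fluctuations can. Once paths may merge, two keys that agree along a long thin region share a number of paths exponential in its length. Close to explosion, a few such pairs determine the fluctuations of the whole structure, and this happens for suitable sources on every homogeneous graph other than a tree.

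Some questions remain. We found the exponent of $\sigma_n$ but not its lower-order factors, which decide whether both terms in Theorem~\ref{main}(iv) survive. For general homogeneous graphs, Theorem~\ref{general} leaves out uniform sources and the case $\gamma=3/2$. In the latter case we have no substitute for Lemma~\ref{lem-grid}, and a second stable phase, caused by single keys, may be possible.

\begin{thebibliography}{99}

\bibitem{vBE} B. von Bahr and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$, {\it Ann. Math. Statist.}, {\bf 36}, 299--303.

\bibitem{Bo} A. Bonami (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, {\it Ann. Inst. Fourier}, {\bf 20}, 335--402.

\bibitem{CaChCh} M. Campanino, J. T. Chayes and L. Chayes (1991). Gaussian fluctuations of connectivities in the subcritical regime of percolation, {\it Probab. Theory Related Fields}, {\bf 88}, 269--341.

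\bibitem{CoDu} J. T. Cox and R. Durrett (1983). Oriented percolation in dimensions $d\geq4$: bounds and asymptotic formulas, {\it Math. Proc. Cambridge Philos. Soc.}, {\bf 93}, 151--162.

\bibitem{DaDeMiSh} A. R. Dabrowski, H. Dehling, T. Mikosch and O. Sharipov (2002). Poisson limits for $U$-statistics, {\it Stochastic Process. Appl.}, {\bf 99}, 137--157.

\bibitem{FuYu} M. Fuchs and T.-C. Yu (2021). Asymptotic normality for the size of graph tries built from $M$-ary tree labelings, arXiv:2101.09871.

\bibitem{Go} C. M. Goldie (1991). Implicit renewal theory and tails of solutions of random equations, {\it Ann. Appl. Probab.}, {\bf 1}, 126--166.

\bibitem{Gr} A. K. Grincevi\v{c}ius (1975). One limit distribution for a random walk on the line, {\it Lithuanian Math. J.}, {\bf 15}.

\bibitem{Ha} P. Hall (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators, {\it J. Multivariate Anal.}, {\bf 14}, 1--16.

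\bibitem{HaHe} P. Hall and C. C. Heyde (1980). {\it Martingale Limit Theory and Its Application}, Academic Press.

\bibitem{HeWo} L. Heinrich and W. Wolf (1993). On the convergence of $U$-statistics with stable limit distribution, {\it J. Multivariate Anal.}, {\bf 44}, 266--278.

\bibitem{Ho} W. Hoeffding (1948). A class of statistics with asymptotically normal distribution, {\it Ann. Math. Statist.}, {\bf 19}, 293--325.

\bibitem{Ja} P. Jacquet (2014). Trie structure for graph sequences, {\it Proceedings of AofA 2014}.

\bibitem{JaMa} P. Jacquet and A. Magner (2015). Variance of size in regular graph tries, {\it Proceedings of ANALCO 2015}, SIAM.

\bibitem{JaRe} P. Jacquet and M. R\'egnier (1988). Normal limiting distribution of the size of tries, {\it Performance '87}, North-Holland.

\bibitem{JaSz} P. Jacquet and W. Szpankowski (2015). {\it Analytic Pattern Matching: From DNA to Twitter}, Cambridge University Press.

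\bibitem{Jak} A. Jakubowski (1986). Principle of conditioning in limit theorems for sums of random variables, {\it Ann. Probab.}, {\bf 14}, 902--915.

\bibitem{Ke} H. Kesten (1973). Random difference equations and renewal theory for products of random matrices, {\it Acta Math.}, {\bf 131}, 207--248.

\bibitem{Kev} P. Kevei (2016). Implicit renewal theory in the arithmetic case, arXiv:1609.07339.

\end{thebibliography}

\end{document}
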